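\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Rg}{R_{\mathrm g}}
\newcommand{\RB}{R_{\mathrm B}}
\newcommand{\AS}{A_{\mathrm S}}
\newcommand{\aM}{\alpha_{\mathrm M}}
\newcommand{\aS}{\alpha_{\mathrm S}}
\newcommand{\OM}{\Omega_{\mathrm M}}
\newcommand{\Sf}{\Sigma_{\mathrm f}}
\newcommand{\thf}{\theta_{\mathrm f}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\title{Quantum state after tunnelling with wormhole creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a thin shell tunnels and creates a wormhole, the Euclidean lapse must be
negative somewhere. We determine what this does to the state of a free scalar
field at the exit from the barrier. In every partial wave, the Gaussian kernel
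has its usual short-distance form outside an explicit region around the throat,
and minus that form inside it. The WKB wave function is therefore not
normalizable. We prove this for all Gaussian initial states of a shell close to
a stable equilibrium, and for vacuum initial states of a pure tension wall.
\end{abstract}

\maketitle

\section{Introduction}

Gravity allows tunnelling processes that have no counterpart in ordinary false
vacuum decay~\cite{Coleman,CdL}. One of them is the creation of a child
universe: a bubble that would classically stay small passes through a potential
barrier and reappears on the far side of a wormhole. Farhi, Guth and
Guven~\cite{FGG} computed the tunnelling exponent from a Euclidean
\emph{pseudo-manifold}, whose regions are counted with integer weights of
either sign. Fischler, Morgan and Polchinski~\cite{FMP} obtained it from the
Hamiltonian constraints. Whether the process really occurs has been debated
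ever since~\cite{Freivogel,deAlwis,FuMarolf,Susskind}.

Ansoldi and Tanaka~\cite{AT1} showed that the canonical and the direct
calculation of the exponent agree once a smooth time slicing is used. Their
result is the leading order of the WKB wave function. They noted that the lapse
of such a slicing takes both signs, and asked whether this is harmful at the
next order, where fluctuations enter. There were reasons for concern, since
gravitational tunnelling can amplify fluctuations
catastrophically~\cite{Rubakov,LRT}, and inverted Gaussians are known in
quantum cosmology~\cite{FLT}.

The closest work to ours is a later paper by the same authors~\cite{AT2}. In a
homogeneous model of upward tunnelling they found that a high-momentum mode,
partly reflected by the wall, passes through zero during the backward
evolution, so that the Gaussian ceases to be normalizable. For wormhole
production they showed that negative lapse is unavoidable, and pointed out that
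mode functions need not be single valued where slices overlap. These arguments
concern intermediate slices, which depend on the gauge. A zero of a mode might
be a caustic that later evolution repairs, and backward evolution is not always
harmful: it leaves the ground state of a static background unchanged. To our
knowledge, the state on the exit slice has not been determined.

Here we determine its short-distance form for a free scalar field. On the
pseudo-manifold, the exit slice crosses the earlier trajectory of the wall on
two spheres, one on each side of the throat. We prove that the kernel of the
Gaussian has the usual sign outside these spheres and the opposite sign between
them. The wave function thus grows in infinitely many directions in every
partial wave. We assume nothing about normalizability or single-valuedness on
intermediate slices. The proof treats the pseudo-manifold as a transmission
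problem with a sign-changing coefficient. We borrow two tools from the theory
of such problems, the $T$-coercivity method~\cite{BCC} and Nguyen's estimates
weighted by the distance to the interface~\cite{Nguyen}. The inequality that
makes them applicable is supplied by the junction condition.

In Sec.~\ref{sec:conv} we recall the background and the usual construction of
the Gaussian wave function. In Sec.~\ref{sec:worm} we describe the
pseudo-manifold and give examples that satisfy our assumptions. In
Sec.~\ref{sec:can} we reduce the canonical evolution to a boundary value problem
that contains no slicing. In Sec.~\ref{sec:dir} we solve this problem and
obtain the main result. Section~\ref{sec:sum} discusses its meaning and its
limits.

\section{\label{sec:conv}Conventional wave function for fluctuations}

We use the model of Ref.~\cite{AT1}, in Euclidean signature throughout. The
bubble is flat and the exterior is Schwarzschild with mass $M>0$:
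\begin{equation}
 ds^2=A_X^2dt_X^2+A_X^{-2}dR^2+R^2d\Omega^2,\qquad
 A_{\mathrm M}=1,\qquad \AS^2=1-\frac{\Rg}{R},\qquad \Rg=2GM .
\end{equation}
The exterior is enclosed in a box $R\le\RB$, larger than any radius reached by
the wall. The wall has radius $\hat R(\tau)$, and a dot denotes the derivative
with respect to its proper time $\tau$. We set
\begin{equation}
 \alpha_X=A_X^2\,\dot t_X,\qquad \alpha_X^2+\dot{\hat R}^2=A_X^2,\qquad \aM>0 .
\end{equation}
For a wall of mass $m(\hat R)>0$ the junction condition~\cite{Israel} is
$\aM-\aS=Gm/\hat R$, which gives
\begin{equation}
 \aM=\frac Mm+\frac{Gm}{2\hat R},\qquad \aS=\frac Mm-\frac{Gm}{2\hat R}.
 \label{junction}
\end{equation}

Let $n$ be the distance from the wall, measured towards the bubble side. In
either geometry the metric of the $(t,R)$ plane near the wall is
$dn^2+h_X^2d\tau^2$, with
\begin{equation}
 h_X=1-k_X n+O(n^2),\qquad R_X=\hat R-\alpha_X n+O(n^2).
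 \label{normal}
\end{equation}
The jumps of the extrinsic curvature are
\begin{equation}
 k:=k_{\mathrm M}-k_{\mathrm S},\qquad b:=\frac{\aM-\aS}{\hat R}>0 .
 \label{b}
\end{equation}
Since $\aM^2-\aS^2=\Rg/\hat R$, the inequality holds for any trajectory, even
one imposed by an external force.

We add a minimally coupled test field with mass $\mu\ge0$, and fix a real
spherical harmonic of degree $l\ge0$. On a region $\Omega$ of the $(t,R)$
plane, with area element $dv$, the action is $\frac12E_\Omega(\phi,\phi)$,
where
\begin{equation}
 E_\Omega(\phi,\chi)=\int_\Omega dv\,
 \left(R^2\nabla\phi\cdot\nabla\chi+V\phi\chi\right),\qquad V=l(l+1)+\mu^2R^2 .
\end{equation}
The field equation is $\cL\phi:=-\nabla\cdot(R^2\nabla\phi)+V\phi=0$. The field
and its normal derivative are continuous at the wall, and $\phi=0$ at $\RB$.
All forms below are bilinear, and a bar means complex conjugation. The Sobolev
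spaces $H^1$ and $H^{1/2}$ are those of the four-dimensional field, restricted
to the given partial wave. We use their standard properties, and standard
elliptic regularity, as given in Ref.~\cite{McLean}. The letters $c$ and $C$
denote positive constants.

Along a family of slices $\Sigma_\lambda$, with metric
$N^2d\lambda^2+L^2(dr+N^rd\lambda)^2$, the Euclidean Hamilton equations are
\begin{equation}
 \partial_\lambda\phi=\frac{N\pi}{LR^2}+N^r\phi',\qquad
 \partial_\lambda\pi=-\left(\frac{NR^2\phi'}{L}\right)'+NLV\phi+(N^r\pi)' .
 \label{hamilton}
\end{equation}
They make sense for either sign of $N$. At the next order of the WKB expansion,
the wave function acquires a factor $\exp\{-\frac12K(f,f)\}$, where $f$ is the
field on the slice. The kernel $K$ is transported by solutions of
Eq.~\eqref{hamilton} through the relation $\pi=K\phi$~\cite{TS,AT2}. The state
can be normalizable only if $\RE K(f,f)>0$ for all real $f\ne0$.

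On the starting slice $\Sigma_0$ we allow any complex symmetric kernel $K_0$
that is bounded on $H^{1/2}$, as a vacuum kernel is, and satisfies
$\RE K_0\ge0$. A \emph{mode} is a solution of Eq.~\eqref{hamilton} with
$\pi=K_0\phi$ on $\Sigma_0$. We require $\phi$ to be $C^1$ and $\pi$ to be
continuous on each side of the wall. Two modes determine a matrix element of
the kernel on the exit slice $\Sf$,
\begin{equation}
 K(\phi_1,\phi_2)=\int_{\Sf}dr\,\pi_1\phi_2 .
 \label{modekernel}
\end{equation}
To define a wave function the modes must be \emph{complete}, meaning that their
values on $\Sf$ span a dense subspace of $H^{1/2}$.

If $N>0$ everywhere, Green's identity gives
$K(\phi,\bar\phi)=K_0(\phi,\bar\phi)+E(\phi,\bar\phi)$, and the real part is
positive. This is what happens when $\aS>0$ along the whole trajectory, so that
there is no wormhole.

\section{\label{sec:worm}Geometry of wormhole production}

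The Euclidean Schwarzschild plane is conformal to a disc, with polar angle
$\theta=t_{\mathrm S}/2\Rg$ and centre at $R=\Rg$. We follow the wall from
$\tau_0$ to the exit $\tau_{\mathrm f}$. The tunnelling itself starts at
$\tau_{\mathrm i}\ge\tau_0$. The interval from $\tau_0$ to $\tau_{\mathrm i}$,
if present, is a Euclidean evolution that prepares the initial state of the
field. We treat $\theta(\tau)$ as a real number, with end values $\theta_0$ and
$\thf$, and make three assumptions.
\begin{enumerate}
\item[(i)] The wall stays at $\hat R>\Rg$ and is at rest at $\tau_0$ and
 $\tau_{\mathrm f}$. There is a time $\tau_{\mathrm c}$ such that $\aS>0$ and
 $\hat R<\hat R(\tau_{\mathrm c})$ before it, while $\aS<0$ after it. Also
 $\dot{\hat R}>0$ for $\tau_{\mathrm c}\le\tau<\tau_{\mathrm f}$.
\item[(ii)] The history is long enough: $\theta_0<\thf-\pi$.
\item[(iii)] The trajectory is $C^1$ and piecewise smooth, and any
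 discontinuity of $k$ is smaller than $4b$ in magnitude.
\end{enumerate}
Assumption (i) says that a wormhole is produced. The exterior part of
$\Sigma_0$ is a ray running outwards from the wall. That of $\Sf$ is a straight
line that runs from the wall through the centre and on to the box. Inside the
bubble both slices have constant $t_{\mathrm M}$, and they bound a region
$\OM$.

As a first example, take a wall of tension $\sigma$ that carries a gas of
radiation, $m=4\pi\sigma\hat R^2+q/\hat R$, and put $\tilde\sigma=4\pi G\sigma$.
Stabilized shells of this general kind have been proposed as seeds of child
universes~\cite{GP,GS}. By Eq.~\eqref{junction},
\begin{equation}
 1-\aM=\frac{M_0(\hat R)-M}{m},\qquad M_0=m-\frac{Gm^2}{2\hat R},
\end{equation}
so the barrier is the region $M_0>M$. For small $q>0$, the function $M_0$ has a
nondegenerate local minimum $M_*$ at $\hat R\simeq(q/8\pi\sigma)^{1/3}$. For
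$M$ slightly above $M_*$, the barrier runs from just beyond this minimum to
$\hat R\simeq2/\tilde\sigma$. At a turning point $\aS=1-Gm/\hat R$, which is
close to $+1$ at the entrance and close to $-1$ at the exit. In between, $\aS$
has the sign of $2M-Gm^2/\hat R$. This changes only once, because $m^2/\hat R$
is convex. As $M\to M_*$ at fixed $q$, the time spent near the entrance
diverges logarithmically, while the remaining contribution to $\theta$ stays
bounded. Hence, for $M$ close enough to $M_*$, all three assumptions hold with
$\tau_0=\tau_{\mathrm i}$. No preparation is needed, and the initial Gaussian
state is arbitrary.

The second example is the pure tension wall of Ref.~\cite{AT1}, which has
$k=b=\tilde\sigma$ and produces a wormhole when $\tilde\sigma\Rg<1$. We prepare
the field by holding the wall at rest for a Euclidean time long enough to
satisfy (ii). If the wall is held just outside the first turning point and then
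joined smoothly to the solution, all three assumptions hold for every
$\tilde\sigma\Rg<1$.

One may instead hold the wall exactly at the turning point, and take for $K_0$
the kernel of the static ground state. The field is then in that ground state
when tunnelling begins. Let $A$ be the value of $\AS$ at the turning point.
During the static stage $b=(1-A)/\hat R$ and $k=-d\AS/dR=-b(1+A)/2A$, so (iii)
holds precisely when $A>1/5$. Since $\tilde\sigma\Rg=(1-A)^2(1+A)$, this is the
range $\tilde\sigma\Rg<96/125$. It includes the example
$\tilde\sigma\Rg=1/2$ plotted in Ref.~\cite{AT1}.

We now consider a smooth slicing between $\Sigma_0$ and $\Sf$. The interior
parts of the slices sweep $\OM$ once, with positive lapse. The exterior parts
are given by a $C^1$ map $X(\lambda,r)$ of a rectangle into the disc, with
$\partial_rX\ne0$. Each slice leaves the wall on its outer side and meets the
box orthogonally.

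The direction angle of $\partial_rX$ is a continuous real function on the
rectangle, and we normalize it to $\theta_0$ on $\Sigma_0$. The outer normal of
the wall has direction $\theta-\beta$, where $\AS\cos\beta=\aS$ and
$\AS\sin\beta=\dot{\hat R}$. By (i), $\beta$ goes from $0$ to $\pi$. The slices
stay within $\pi/2$ of this normal, so the straight line $\Sf$ has direction
$\thf-\pi$. At the box the direction angle equals the polar angle. For every
slicing, therefore, the end point on the box moves from $\theta_0$ to
$\thf-\pi$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (0,1.2) rectangle (3,3.8);
\fill[gray!50] (3,0)--(3,1.2)..controls(4,1.2)and(4.7,1.25)..(5.5,1.4)
  --(5.5,0)--cycle;
\fill[gray!15] (5.5,1.4)..controls(6.7,1.62)and(7.4,1.8)..(7.4,2.3)
  ..controls(7.4,2.9)and(6.5,3.1)..(5.5,3.1)--cycle;
\draw (-0.6,0)--(8.2,0) node[right]{$\Rg$};
\draw (-0.6,3.8)--(8.2,3.8) node[right]{$\RB$};
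\draw[very thick,->] (0,1.2)--(3,1.2)..controls(4,1.2)and(4.7,1.25)..(5.5,1.4)
  ..controls(6.7,1.62)and(7.4,1.8)..(7.4,2.3)
  ..controls(7.4,2.9)and(6.5,3.1)..(5.5,3.1);
\draw[thick] (0,1.2)--(0,3.8);
\draw[thick,dashed] (5.5,3.1)--(5.5,0);
\draw[thick,dashed] (3,0)--(3,3.8);
\node at (1.5,2.5){$\Omega_1$};
\node at (4.25,0.6){$\Omega_-$};
\node at (6.4,2.3){$\Omega_2$};
\node at (4.25,1.55){$\Gamma$};
\node[left] at (0,2.5){$\Sigma_0$};
\node[right] at (3,3){$\Sf$};
\node[below left] at (3,1.2){$Q_1$};
\node[below right] at (5.5,1.4){$Q_2$};
\node[below] at (0,0){$\theta_0$};
\node[below] at (3,0){$\thf-\pi$};
\node[below] at (5.5,0){$\thf$};
\end{tikzpicture}
\end{center}
\caption{\label{fig}The exterior part of the pseudo-manifold, drawn
schematically in the $(\theta,R)$ strip. The thick curve is the wall and the
dashed lines are the exit slice. The whole line $R=\Rg$ is one point of the
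disc, so the dark region is a half disc. The interior region $\OM$, not shown,
is attached along the entire wall.}
\end{figure}

It is convenient to unwind the disc into the strip $\theta\in\mathbb R$,
$\Rg<R<\RB$; see Fig.~\ref{fig}. The wall consists of two graphs,
$R=R_1(\theta)$ before $\tau_{\mathrm c}$ and $R=R_2(\theta)$ after it, with
$R_1<R_2$. The closed curve formed by $\Sigma_0$, the wall, $\Sf$ and the box
is the oriented boundary of $\Omega_1-\Omega_-+\Omega_2$, where
\begin{align}
 \Omega_1&=\{\theta_0<\theta<\thf-\pi,\ R_1(\theta)<R<\RB\},\nonumber\\
 \Omega_-&=\{\thf-\pi<\theta<\thf,\ R<R_1(\theta)\},\label{regions}\\
 \Omega_2&=\{\thf<\theta<\theta(\tau_{\mathrm c}),\
   R_1(\theta)<R<R_2(\theta)\}.\nonumber
\end{align}
These signs are the covering numbers of Ref.~\cite{FGG}.

The exit slice crosses the wall transversally at two points $Q_1$ and $Q_2$.
Let $J$ be the open segment of $\Sf$ between them, which contains the throat,
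and let $\Gamma$ be the closed arc of the wall between them. Then $\Omega_-$ is
a half disc bounded by $J$ and $\Gamma$. It lies to the \emph{future} of the
exit slice, and on the \emph{same} side of the wall as the bubble.

Let $\Omega_+$ be the union of $\OM$, $\Omega_1$ and $\Omega_2$, glued along
the wall. Gluing $\Omega_-$ to it along $\Gamma$ gives a Lipschitz surface that
has $\Sf$ as an arc of its boundary. We denote by $\cV$ the space of pairs
$\phi=(w,u)\in H^1(\Omega_+)\times H^1(\Omega_-)$ that agree on $\Gamma$ and
vanish at $\RB$. Their traces on $\Sf$ form the space $\cH$ of $H^{1/2}$ data,
and $\cV_0$ is the subspace with zero trace. Writing $E_\pm=E_{\Omega_\pm}$,
the action on the pseudo-manifold, including the starting wave function, is
$\frac12a(\phi,\phi)$ with
\begin{equation}
 a(\phi,\phi')=E_+(w,w')-E_-(u,u')+K_0(w,w') .
 \label{a}
\end{equation}
From here on a prime on a field labels a second field.

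\section{\label{sec:can}Canonical evolution with smooth time slice}

We show next that every mode gives a stationary point of Eq.~\eqref{a}. This
needs an argument, because a slicing may sweep a point many times, and a mode
may take a different value at each passage~\cite{AT2}.

We consider slicings that do not touch the centre of the disc before the final
slice. These exist: displace the middle of $\Sf$ slightly into $\Omega_-$, and
deform the resulting curve back to $\Sigma_0$ within the strip, undoing its
bend as the normal of the wall turns back. For such a slicing, $X$ lifts to the
strip, apart from the one point of $\Sf$ at the centre.

Let $e^\perp$ and $e^\parallel$ be the unit normal and tangent covectors of the
slices, and put
\begin{equation}
 P=\frac{\pi}{LR^2}\,e^\perp+\frac{\partial_r\phi}{L}\,e^\parallel .
\end{equation}
We orient the plane by $dv=e^\perp\wedge e^\parallel$, so that
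$X^*dv=NL\,d\lambda\wedge dr$. Equations~\eqref{hamilton} are then equivalent
to $d\phi=X^*P$ and $d\,X^*(R^2\star P)=V\phi\,X^*dv$. For a smooth test
function $\chi$ on the strip, Stokes' theorem on the rectangle gives
\begin{equation}
 \int d\lambda\,dr\,NL\,\phi\,(\cL\chi)\circ X
 =\oint R^2\left(\chi\star P-\phi\star d\chi\right).
 \label{stokes}
\end{equation}
The line integral runs over the closed curve of Fig.~\ref{fig}.

Define an integrable function $U$ on the strip by
\begin{equation}
 \int dv\,U\chi=\int d\lambda\,dr\,NL\,\phi\;\chi\circ X .
\end{equation}
Thus $U$ is the sum of the values of the mode over all passages through a
point, each counted with the sign of the lapse. Equation~\eqref{stokes} says
that $\cL U$ is a single layer plus a double layer on the closed curve, with
densities given by the Cauchy data of the mode. Off the curve $\cL U=0$, so $U$
is analytic there.

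Apart from the three regions \eqref{regions}, the complement of the curve has
two components. One extends to $\theta\to+\infty$ and the other to
$\theta\to-\infty$. The slices cover only a bounded range of $\theta$ in any
set $R\ge\Rg+\epsilon$. Hence $U$ vanishes on an open subset of each of these
two components, and by analyticity it vanishes on all of both.

To find the behaviour of $U$ at the curve, note that the curve consists locally
of one or two Lipschitz arcs. For each arc, extend the values of $\phi$ to a
Lipschitz function on one side, and set this function to zero on the other.
Choose its sign so that its jump reproduces the double layer. After subtracting
these functions from $U$, we are left with a distribution whose image under
$\cL$ is locally in $H^{-1}$. By elliptic regularity it is locally in $H^1$.
The same argument applies at the box, with test functions that vanish there.

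At the centre we use the disc in place of the strip, and sum $U$ over all
sheets. For $R<\min\hat R$ only $\Omega_-$ contributes to this sum, and the
only boundary curve is the smooth line $\Sf$. The argument therefore applies
there too.

It follows that $U$ belongs to $H^1$ in each of the three regions. Its jumps
across the curve, and those of its normal derivative, are the Cauchy data of
the mode. Every arc separates one of the three regions from a component where
$U=0$. So the function
\begin{equation}
 \tilde\phi=\phi\ \text{ on }\OM,\qquad
 \tilde\phi=U\ \text{ on }\Omega_1\cup\Omega_2,\qquad
 \tilde\phi=-U\ \text{ on }\Omega_-
\end{equation}
solves the field equation in each region, and has the same Cauchy data as the
mode on the wall, on $\Sigma_0$ and on $\Sf$. In particular $\tilde\phi\in\cV$.

We now apply Green's identity in each region, with a test function that
vanishes near the finitely many corners. Such functions are dense in $\cV$. The
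terms on the wall cancel. On $\Gamma$ they do so because $\OM$ and $\Omega_-$
have the same outer normal and opposite weights. The term on $\Sigma_0$ cancels
against $K_0$, and we obtain
\begin{equation}
 a(\tilde\phi,\chi)=\int_{\Sf}dr\,\pi\chi\qquad\text{for all }\chi\in\cV .
 \label{descent}
\end{equation}
Thus $\tilde\phi$ is a stationary point of the action for fixed data on $\Sf$,
and the kernel \eqref{modekernel} equals $a(\tilde\phi_1,\tilde\phi_2)$. All
dependence on the slicing has disappeared.

The argument used only Eq.~\eqref{stokes} and the finite energy of the boundary
data. During a preparation stage with positive lapse, it is therefore enough
for a mode to be an $H^1$ solution.

\section{\label{sec:dir}Direct evaluation of the exit state}

We now find the stationary points of Eq.~\eqref{a}. The form $a$ is indefinite,
and its two leading terms cancel exactly on $\Gamma$. The problem is controlled
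by the next order in the distance from the wall, where the junction condition
enters.

\emph{Comparison across the wall.}
Take a collar $0<n<\delta$ in the Schwarzschild plane, over an arc of the wall
slightly longer than $\Gamma$. For small $\delta$, the part of $\Omega_-$ in
the collar stays away from the two ends of the collar. Put $\rho=n$ on this
part, and $\rho=\delta$ on the rest of $\Omega_-$.

By (iii) there is a continuous, piecewise smooth function $\kappa(\tau)$ with
$|k-\kappa|<2b$ on this arc. For a smooth wall we simply take $\kappa=k$. We
map the collar into $\OM$ by
\begin{equation}
 F:(\tau,n)\mapsto(\tau,\nu),\qquad \nu=n-\tfrac12\kappa(\tau)n^2 ,
\end{equation}
where $\nu$ is the distance from the wall in the flat geometry.

In the coordinates $(\tau,n)$, the gradient term of $E_-$ has coefficients
$\gamma^{nn}=R_{\mathrm S}^2h_{\mathrm S}$ and
$\gamma^{\tau\tau}=R_{\mathrm S}^2/h_{\mathrm S}$. Since
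$\partial_\tau\nu=O(n^2)$, the pull-back of the gradient term of $E_+$ has
coefficients $\tilde\gamma^{nn}=R_{\mathrm M}^2h_{\mathrm M}/\partial_n\nu$ and
$\tilde\gamma^{\tau\tau}=R_{\mathrm M}^2\partial_n\nu/h_{\mathrm M}$, up to a
matrix of order $n^2$. Equation~\eqref{normal} gives
\begin{equation}
 \frac{\tilde\gamma^{nn}}{\gamma^{nn}}=1-(2b+k-\kappa)\,n+O(n^2),\qquad
 \frac{\tilde\gamma^{\tau\tau}}{\gamma^{\tau\tau}}=1-(2b-k+\kappa)\,n+O(n^2).
\end{equation}
Both brackets are positive. For small $\delta$ we therefore have
\begin{equation}
 (1-Cn)\,\gamma\le\tilde\gamma\le(1-cn)\,\gamma .
 \label{compare}
\end{equation}
A field costs less gradient energy in the bubble than in the negative region.
This is the step that uses $b>0$.

Let $u\in H^1(\Omega_-)$ vanish on $J$, and extend it by zero across $J$. Take
a cutoff $0\le\eta(n)\le1$ that equals $1$ for $n<\delta/2$ and vanishes near
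$n=\delta$. Define $Tu=(\eta u)\circ F^{-1}$, extended by zero to the rest of
$\Omega_+$. Then $Tu\in H^1(\Omega_+)$. It equals $u$ on $\Gamma$ and vanishes
on $\Sigma_0$ and $\Sf$. We put
\begin{equation}
 D(u,u')=E_-(u,u')-E_+(Tu,Tu'),\qquad
 \|u\|_\rho^2=\int_{\Omega_-}dv\,\rho\left(|\nabla u|^2+|u|^2\right).
\end{equation}

The potential terms in $D$ cancel on the wall, so they are bounded by
$C\rho|u||u'|$. Terms containing $\nabla\eta$ occur only where
$\rho\ge\delta/2$. In $D(u,\bar u)$ they are bounded by
$\epsilon\rho|\nabla u|^2+C_\epsilon\,\rho|u|^2$ for any $\epsilon>0$. With
Eq.~\eqref{compare}, this gives
\begin{equation}
 |D(u,u')|\le C\|u\|_\rho\|u'\|_\rho,\qquad
 D(u,\bar u)\ge c\|u\|_\rho^2-C\int_{\Omega_-}dv\,\rho|u|^2 .
 \label{D}
\end{equation}

The last term is compact with respect to $\|u\|_\rho$. Indeed, integration by
parts along the normals gives Hardy's inequality
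\begin{equation}
 \int dn\,|\eta u|^2\le4\int dn\,n^2|\partial_n(\eta u)|^2 ,
\end{equation}
so that $\|u\|_{L^2}\le C\|u\|_\rho$. The region $\rho<\epsilon$ then
contributes at most $C\epsilon\|u\|_\rho^2$ to that term. On the region
$\rho>\epsilon$, Rellich's theorem applies.

\emph{Existence of the stationary point.}
Let $\cZ$ be the space of $z\in H^1(\Omega_+)$ that vanish on $\Gamma$, on
$\Sf$ and at $\RB$. By Poincar\'e's inequality, $\|z\|^2=E_+(z,\bar z)$ is
equivalent to the $H^1$ norm on $\cZ$. Every $\psi\in\cV_0$ can be written
uniquely as $\psi=(Tu+z,u)$ with $z\in\cZ$. Let $z_u\in\cZ$ be the projection
of $Tu$, defined by
\begin{equation}
 E_+(z_u,z')=E_+(Tu,z')\qquad\text{for all }z'\in\cZ .
\end{equation}
In these variables
\begin{equation}
 a(\psi,\psi')=-D(u,u')+E_+(z_u,z')+E_+(z,z_{u'})+E_+(z,z')+K_0(z,z') .
 \label{adecomp}
\end{equation}
Hence $a$ is bounded in the norm
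\begin{equation}
 \|\psi\|_*^2=\|u\|_\rho^2+\|z\|^2+\|z_u\|^2 .
\end{equation}

Let $\cW$ be the completion of $\cV_0$ in this norm. The norm controls the
$H^1$ norm on every set at a positive distance from $\Gamma$. The space $\cW$
does not depend on the choice of $F$ or $\eta$. To see this, note that $z+z_u$
is the projection of $w$ onto $\cZ$, and that $D(u,\bar u)+\|z_u\|^2$ is
$E_-(u,\bar u)$ minus the least energy in $\Omega_+$ compatible with the
boundary values. Neither quantity involves $T$.

For small $\epsilon>0$, consider the map
$\Theta:(u,z)\mapsto(-u,\,z+\epsilon z_u)$. It is a bounded involution of
$\cW$. In $a(\psi,\Theta\bar\psi)$ the two cross terms combine into
$E_+(z_u,\bar z)-E_+(z,\bar z_u)$, which is purely imaginary. Using
$\RE K_0\ge0$ and Eq.~\eqref{D}, we find
\begin{align}
 \RE a(\psi,\Theta\bar\psi)
 &\ge D(u,\bar u)+\epsilon\|z_u\|^2+\|z\|^2-C\epsilon\|z\|\,\|z_u\|\nonumber\\
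 &\ge c\|\psi\|_*^2-C\int_{\Omega_-}dv\,\rho|u|^2 .
 \label{garding}
\end{align}
The last term is compact. By the Lax--Milgram lemma and the Fredholm
alternative, $a$ defines a Fredholm operator from $\cW$ to its dual. Its kernel
${\cal N}$ is finite dimensional. Since $a$ is symmetric, its range is the
annihilator of ${\cal N}$.

Next we extend the data $f\in\cH$ to a function $\Phi_f\in\cV$, linearly and
boundedly, using a partition of unity on $\Sf$. The pieces of $f$ away from
$Q_1$ and $Q_2$ are extended with support away from $\Gamma$. The piece near
$Q_j$ is first extended to an $H^1$ function $\Phi^{\mathrm S}$, supported in a
small full neighbourhood of $Q_j$ in the Schwarzschild plane. We then use
$\Phi^{\mathrm S}$ on $\Omega_j$ and on $\Omega_-$, and
$\Phi^{\mathrm S}\circ F^{-1}$ on $\OM$. With this choice, the integrand of
$E_+(\Phi_f,Tu)-E_-(\Phi_f,u)$ carries a factor $O(\rho)$ near the corners, by
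Eq.~\eqref{compare}. Therefore
\begin{equation}
 |a(\Phi_f,\psi)|\le C\|f\|_{\cH}\|\psi\|_*\qquad\text{for all }\psi\in\cW .
\end{equation}

A stationary point with data $f$ is a field $\phi_f=\Phi_f+\psi_f$, with
$\psi_f\in\cW$ and $a(\phi_f,\cdot)=0$ on $\cW$. It exists precisely when $f$
belongs to
\begin{equation}
 \cH_1=\{f\in\cH:\ a(\Phi_f,\psi)=0\ \text{ for all }\psi\in{\cal N}\},
\end{equation}
a closed subspace of finite codimension. It is unique up to ${\cal N}$, and can
be chosen linear in $f$ with $\|\psi_f\|_*\le C\|f\|_{\cH}$. The exit kernel
\begin{equation}
 \cK(f,f')=a(\phi_f,\phi_{f'})
\end{equation}
is thus a well-defined bounded symmetric form on $\cH_1$. If ${\cal N}=0$, it
is defined for all data.

\emph{Sign of the kernel.}
Let $I$ be a closed interval of $\Sf$ that contains neither $Q_1$ nor $Q_2$. It
borders $\Omega_-$ if $I\subset J$, and $\Omega_+$ otherwise. Take a
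neighbourhood ${\cal O}$ of $I$ in that region, at a positive distance from
$\Gamma$ and $\Sigma_0$. For $f$ supported in $I$, let $v_f$ be the function of
least energy that has trace $f$ and vanishes outside ${\cal O}$. Put
\begin{equation}
 \Lambda(f,f')=E_{\cal O}(v_f,v_{f'}).
\end{equation}
This is the kernel prepared by an ordinary Euclidean region. At large radial
wave number $p$ it has the vacuum form $R^2|p|$. The trace theorem gives
$\Lambda(f,\bar f)\ge c\|f\|_{\cH}^2$.

Let $f,f'\in\cH_1$ be supported in $I$. Since $\phi_{f'}-v_{f'}\in\cW$,
stationarity gives
\begin{equation}
 \cK(f,f')=a(\phi_f,v_{f'})=\pm E_{\cal O}(\phi_f,v_{f'}),
\end{equation}
with the sign of the region. Choose a cutoff $\zeta$ that is supported in
${\cal O}$ and equals $1$ near $I$. Then $\zeta\phi_f-v_f$ has zero trace, so
it is orthogonal to the minimizer $v_{f'}$. Hence
\begin{equation}
 \cK(f,f')=\pm\Lambda(f,f')\pm E_{\cal O}\big((1-\zeta)\phi_f,\,v_{f'}\big).
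 \label{split}
\end{equation}

The last term is a compact form. To prove this, take a second cutoff $\xi$ that
vanishes near $I$ and equals $1$ on the support of $1-\zeta$. Testing the
equation for $v=v_{f'}$ with $\xi^2\bar v$ gives
\begin{equation}
 E_{\cal O}(\xi v,\xi\bar v)=\int_{\cal O}dv\,R^2|\nabla\xi|^2|v|^2 .
\end{equation}
By Rellich's theorem, the map $f'\mapsto\xi v_{f'}$ is therefore compact into
$H^1$. The other factor is bounded, since
$\|\phi_f\|_{H^1({\cal O})}\le C\|f\|_{\cH}$.

A compact form is smaller than $\frac12\Lambda$ on a subspace of finite
codimension. We have thus reached our main result.

\medskip
\noindent\textbf{Theorem.}
\emph{Assume (i)--(iii). Fix any $l\ge0$, any $\mu\ge0$, any box enclosing the
wall, and any bounded starting kernel with $\RE K_0\ge0$. The action on the
pseudo-manifold defines a bounded exit kernel $\cK$ on a subspace of $\cH$ of
finite codimension. For data supported in a closed interval $I$ that avoids
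$Q_1$ and $Q_2$,}
\begin{equation}
 \cK=\begin{cases}
  -\Lambda+\text{compact}, & I\subset J,\\
  +\Lambda+\text{compact}, & I\cap J=\emptyset .
 \end{cases}
 \label{main}
\end{equation}
\emph{In particular, for $I\subset J$ one has
$\RE\cK(f,f)\le-c\|f\|_{\cH}^2$ on a subspace of finite codimension of the real
data supported in $I$. The exit state is not normalizable.}
\medskip

The canonical approach leads to the same conclusion. By Eq.~\eqref{descent},
every mode along a slicing of Sec.~\ref{sec:can} gives a stationary point. Its
final value therefore lies in $\cH_1$, and Eq.~\eqref{modekernel} coincides
with $\cK$. If the modes are complete, then $\cH_1=\cH$, because $\cH_1$ is
closed. By density and Eq.~\eqref{main}, the form
$\RE\int_{\Sf}dr\,\pi\bar\phi$ is then negative definite on spaces of modes of
arbitrarily large dimension. So either the modes are incomplete and define no
wave function, or they define the inverted Gaussian \eqref{main}.

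\section{\label{sec:sum}Summary and Discussion}

We have carried the WKB description of wormhole production beyond the
tunnelling exponent, to the state of a quantum field at the exit. The question
raised in Ref.~\cite{AT1} has a definite answer for the histories considered
here: the negative lapse makes that state non-normalizable. The failure
anticipated in Ref.~\cite{AT2} is thus not repaired by later evolution, nor by
allowing multivalued modes. It occurs in every partial wave, including $l=0$.

Equation~\eqref{main} also locates the failure. At short distances the Gaussian
is inverted exactly on the segment $J$. This segment extends to both sides of
the throat, so the problem is not hidden behind the horizon. For the pure
tension wall in its ground state, $J$ contains every point of the Schwarzschild
part of $\Sf$ whose radius is smaller than the first turning radius.

The wall is essential to the result. If the two geometries agreed near
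$\Gamma$, the negative region could simply cancel part of the interior, and
Eq.~\eqref{compare} would fail. The jump $b=Gm/\hat R^2$ prevents this
cancellation. In the language of Ref.~\cite{AT2}, the wall reflects a small
part of each mode, and backward evolution amplifies that part. Our proof uses
only two properties of the interior, namely that it is swept once and that
$b>0$. It therefore also covers a bubble with vacuum energy whenever these two
properties hold.

The result has several limits. For the pure tension wall we treated initial
states obtained by Euclidean preparation. When
$\thf-\theta(\tau_{\mathrm i})\le\pi$, we have not excluded specially tuned
initial states of another kind. The canonical statement was proved for slicings
that reach the bifurcation sphere only at the end, although the direct
evaluation involves no slicing. The field is a test field and the wall is
infinitely thin. We have not estimated the wave number at which the inversion
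sets in, and a wall of finite thickness would need a separate analysis.

Finally, we have not shown that the transition amplitude vanishes. We have
shown that the wave function from which the rate is read off has a local
minimum, in infinitely many directions, on the configuration that is supposed
to dominate. To justify the usual rate one would need a different saddle, or a
treatment in which the fluctuations around the throat react back on the
geometry.

\end{document}
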